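\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\fp{\mathfrak p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Nr}{N}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Perm}{Perm}

\begin{document}

\title{Almost prime orders and generators for the reductions of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic curve $E$ over a number field $K$, without complex multiplication, we study the groups $E(\F_\fp)$ as $\fp$ runs over the primes of good reduction. Koblitz's conjecture predicts that, in the absence of congruence obstructions, $\#E(\F_\fp)$ is prime infinitely often. Under the Generalized Riemann Hypothesis for Dedekind zeta functions (GRH), we prove that $\#E(\F_\fp)$ then has at most $5$ prime factors, counted with multiplicity, for $\gg x/(\log x)^2$ primes of norm at most $x$. The previous bound, due to David and Wu, was $8$. Also under GRH, we prove the Lang--Trotter conjecture on primitive points for every subgroup of $E(K)$ of rank at least $7$, where Gupta and Murty needed rank $18$. If GRH is replaced by the recently announced zero-free half-plane for Dedekind zeta functions, the two results hold with $19$ prime factors and with rank at least $30$.
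\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Let $E$ be an elliptic curve over a number field $K$, without complex multiplication over $\overline K$. For a prime $\fp$ of $K$ of good reduction, with residue field $\F_\fp$ and norm $\Nr\fp$, put $n_\fp:=\#E(\F_\fp)$. For $m\ge1$, let $\overline\rho_m$ be the Galois representation on $E[m]$ and let $G(m)\subseteq\GL_2(\Z/m\Z)$ be its image. Then
\begin{equation}\label{basic}
|\Nr\fp+1-n_\fp|\le2\sqrt{\Nr\fp},
\qquad
n_\fp\equiv\det\left(1-\overline\rho_m(\Frob_\fp)\right)\pmod m\quad\text{if }\fp\nmid m.
\end{equation}

Fix an integer $t\ge1$. By Serre's open image theorem \cite{Se72}, we may fix a squarefree integer $M$ with two properties. First, $M$ is divisible by every rational prime which divides $6t$, ramifies in $K$, or lies below a prime of bad reduction. Second,
\begin{equation}\label{product}
G(tMd)=G(tM)\times\GL_2(\Z/d\Z)\quad\text{whenever }\gcd(d,M)=1.
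\end{equation}
Let $\delta$ be the proportion of $\sigma\in G(tM)$ such that $\det(1-\sigma)$ generates the ideal $t\Z/tM\Z$, and set
\[
g(\ell):=\frac{\ell^2-2}{(\ell-1)(\ell^2-1)},
\qquad
C_{E,t}:=\delta\prod_{\ell\mid M}\frac1{1-1/\ell}\prod_{\ell\nmid M}\frac{1-g(\ell)}{1-1/\ell}.
\]
The conjecture of Koblitz \cite{Ko88}, as corrected and extended by Zywina \cite{Zy11}, asserts that, if $C_{E,t}>0$, then the number of $\fp$ with $\Nr\fp\le x$ and $n_\fp/t$ prime is asymptotic to $C_{E,t}\,x/(\log x)^2$. It is an analogue of the twin prime conjecture and is open for every curve. Progress on it is measured by the functions
\[
\mathcal P^{\,r}_{E,t}(x):=\#\{\fp:\Nr\fp\le x,\ \fp\nmid M,\ t\mid n_\fp,\ \Omega(n_\fp/t)\le r\},
\]
where $\Omega$ counts prime factors with multiplicity.

For $K=\Q$ and $t=1$, and under GRH, the bound $\mathcal P^{\,r}_{E,t}(x)\gg x/(\log x)^2$ was proved for $r=16$ by Miri and Murty \cite{MiMu01}, for $r=9$ by Steuding and Weng \cite{StWe05}, and for $r=8$ by David and Wu \cite[Corollary 1.2]{DaWu12}. To our knowledge, the value $8$ has not been lowered since. (For curves with complex multiplication, where other methods apply, see \cite{Co05} and \cite{Le26}.) David and Wu also consider the following weaker assumption, in which $\frac12\le\theta<1$:
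\[
\mathrm H(\theta):\qquad\text{no Dedekind zeta function vanishes in the half-plane }\operatorname{Re}s>\theta.
\]
Under $\mathrm H(\theta)$ they obtain $r=\lfloor\frac{18+2\theta}{5(1-\theta)}\rfloor+1$ \cite[Theorem 1.1]{DaWu12}. Following the preprints \cite{Op26} and \cite{CuTh26}, Liu \cite[Main theorem]{Li26} has announced $\mathrm H(\theta)$ for $\theta=0.874886\ldots$, for which this formula gives $r=32$.

Our main goal is to lower these values of $r$.

\begin{theorem}\label{T-koblitz}
Let $E$ be an elliptic curve over a number field $K$, without complex multiplication, and let $t\ge1$ be such that $C_{E,t}>0$.
\begin{enumerate}
\item[(i)] Assume $\mathrm H(\theta)$ and set
\[
r(\theta):=\left\lfloor\left(2+\frac1{3\log3}\right)\frac1{1-\theta}+\frac{\log4}{\log3}\right\rfloor.
\]
There is a constant $\kappa(\theta)>0$, depending only on $\theta$, such that, for all sufficiently large $x$,
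\[
\mathcal P^{\,r(\theta)}_{E,t}(x)\ge\kappa(\theta)\,C_{E,t}\frac{x}{(\log x)^2}.
\]
\item[(ii)] Assume GRH. Then, for all sufficiently large $x$,
\[
\mathcal P^{\,5}_{E,t}(x)\ge0.69\,C_{E,t}\frac{x}{(\log x)^2}.
\]
\item[(iii)] Assume $\mathrm H(\frac78)$, which follows from \cite{Li26}. Then, for all sufficiently large $x$,
\[
\mathcal P^{\,19}_{E,t}(x)\ge4\,C_{E,t}\frac{x}{(\log x)^2}.
\]
\end{enumerate}
\end{theorem}

The same method applies to the elliptic analogue of Artin's primitive root conjecture. Let $\Gamma$ be a subgroup of $E(K)$ of positive rank, let $\Gamma_\fp$ be its image in $E(\F_\fp)$, and put $i_\fp:=[E(\F_\fp):\Gamma_\fp]$. The set of $\fp$ for which $i_\fp$ has no prime factor $\ell\le y$ has a natural density $\delta_\Gamma(y)$ (see Section \ref{S-generators}), which decreases to a limit $\delta_\Gamma\ge0$ as $y\to\infty$. The conjecture of Lang and Trotter \cite{LaTr77} on primitive points states that
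\begin{equation}\label{LT}
\#\{\fp:\Nr\fp\le x,\ \fp\nmid M,\ \Gamma_\fp=E(\F_\fp)\}=(\delta_\Gamma+o(1))\li(x).
\end{equation}
For $K=\Q$, Gupta and Murty \cite{GuMu86} proved \eqref{LT} under GRH when $\Gamma$ has rank at least $18$. For the related problem of bounding $\#\Gamma_\fp$ from below, Akbary, Ghioca, and Murty \cite{AkGhMu10} reached all ranks greater than $10$ by assuming Artin's holomorphy conjecture as well.

\begin{theorem}\label{T-generators}
Let $E$ be an elliptic curve over a number field $K$, without complex multiplication, and let $\Gamma\subseteq E(K)$ be a subgroup of rank $k$. Then \eqref{LT} holds in each of the following cases:
\begin{enumerate}
\item[(i)] $\mathrm H(\theta)$ holds and $k>\frac4{1-\theta}-2$;
\item[(ii)] GRH holds and $k\ge7$;
\item[(iii)] $\mathrm H(0.8749)$ holds, as follows from \cite{Li26}, and $k\ge30$.
\end{enumerate}
\end{theorem}

\begin{remark}
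These theorems fall short of the two conjectures in full, which ask for $r=1$ and for every $k\ge1$. Artin's holomorphy conjecture is not used. Parts (iii) are unconditional if one accepts the preprint \cite{Li26}. We have not verified its proof, and nothing else in this paper depends on it.
\end{remark}

The proof of Theorem \ref{T-koblitz} relies on the following estimates. Extend $g$ multiplicatively to squarefree integers and put
\[
\mathcal S(x):=\{\fp:\Nr\fp\le x,\ \fp\nmid M,\ t\mid n_\fp,\ \gcd(n_\fp/t,M)=1\}.
\]

\begin{theorem}\label{T-level}
Let $E$ be an elliptic curve over a number field $K$, without complex multiplication. Assume $\mathrm H(\theta)$ and let $x\ge2$.
\begin{enumerate}
\item[(i)] For every squarefree $d$ coprime to $M$,
\[
\#\{\fp\in\mathcal S(x):d\mid n_\fp\}=\delta\,g(d)\li(x)+O\left(3^{\omega(d)}d\,x^\theta\log(dx)\right).
\]
\item[(ii)] For every prime $\ell\nmid M$,
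\[
\#\{\fp\in\mathcal S(x):\ell^2\mid n_\fp\}\ll\frac{\li(x)}{\ell^2}+\ell^2x^\theta\log(\ell x).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
David and Wu follow Serre \cite{Se81} and Murty, Murty, and Saradha \cite{MuMuSa88} in passing to an abelian quotient of a Borel subgroup, and their error terms have $d^{3/2}$ and $\ell^3$ in place of $3^{\omega(d)}d$ and $\ell^2$. We express the relevant class functions through permutation characters instead, so that only Dedekind zeta functions occur. The norm that we use is a variant of the Littlewood norm of Bella\"iche \cite{Be16}. He showed that this norm can give better error terms than those of \cite{MuMuSa88}, and applied it to upper bounds in Koblitz's problem. Under GRH and Artin's holomorphy conjecture, part (i) of Theorem \ref{T-level} lies within the scope of his work.
\end{remark}

\begin{remark}
Under GRH, Theorem \ref{T-level} gives the level of distribution $x^{1/4-\varepsilon}$, but it excludes square factors $\ell^2$ only for $\ell\le x^{1/6-\varepsilon}$. The weights in \cite{DaWu12} are supported on the primes whose squares can be excluded, and with that restriction one cannot go below $r=6$. We therefore allow repeated prime factors, and add to Richert's weights \cite{Ri69} a term that compensates for them (Lemma \ref{L-weights}). The known weighted sieves need a level beyond $x^{1/r}$ to produce $r$ prime factors (see \cite[Chapter 5]{Gr01}), so $r=4$ would require a new ingredient.
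\end{remark}

\medskip
\noindent{\bf Notation}

\noindent$\bullet$ The letter $\ell$ denotes a rational prime. For $n\ge1$, we write $\omega(n)$ for the number of distinct prime factors of $n$ and $\rad(n)$ for their product. We put $a_+:=\max(a,0)$ and $\li(x):=\int_2^x\frac{du}{\log u}$, and we denote Euler's constant by $\gamma$.

\noindent$\bullet$ For a number field $F$, we write $n_F$ for its degree, $d_F$ for its discriminant, and $\pi_F(x)$ for the number of its primes of norm at most $x$. By GRH we mean $\mathrm H(\frac12)$.

\noindent$\bullet$ Unless stated otherwise, implied constants may depend on $E$, $K$, $t$, $M$, $\Gamma$, $\theta$, and $\varepsilon$.

\section{From Frobenius conditions to prime ideals of subfields}\label{S-perm}

Let $G$ be a finite group. For a finite $G$-set $X$ and $\sigma\in G$, let $\nu_X(\sigma)$ be the number of points of $X$ fixed by $\sigma$. Let $\Perm(G)$ be the real vector space spanned by the functions $\nu_X$. For $f\in\Perm(G)$, set
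\[
\langle f\rangle:=\frac1{|G|}\sum_{\sigma\in G}f(\sigma),
\qquad
\|f\|:=\inf\Big\{\sum_i|c_i|\,|X_i|\ :\ f=\sum_ic_i\nu_{X_i}\Big\}.
\]
By Burnside's lemma, $\langle\nu_X\rangle$ is the number of orbits of $G$ on $X$. Since $\nu_X\nu_Y=\nu_{X\times Y}$, the space $\Perm(G)$ is closed under products and
\begin{equation}\label{submult}
\|f_1f_2\|\le\|f_1\|\,\|f_2\|.
\end{equation}
Composition with a homomorphism $G'\to G$ maps $\Perm(G)$ to $\Perm(G')$ and does not increase $\|\cdot\|$.

The first lemma is a form of Artin's induction theorem.

\begin{lemma}\label{L-artin}
Let $f:G\to\R$ be such that $f(\sigma)$ depends only on the conjugacy class of the subgroup generated by $\sigma$. Then $f\in\Perm(G)$.
\end{lemma}

\begin{proof}
Let $H_1,\dots,H_m$ represent the conjugacy classes of cyclic subgroups, in non-decreasing order of size, and let $\sigma_j$ generate $H_j$. The functions in question form a space of dimension $m$ which contains each $\nu_{G/H_i}$. We have $\nu_{G/H_i}(\sigma_j)\ne0$ exactly when $H_j$ is conjugate to a subgroup of $H_i$. This is true for $j=i$ and false for $j>i$. Hence the $\nu_{G/H_i}$ form a basis of that space.
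\end{proof}

Next, we recall the prime ideal theorem under $\mathrm H(\theta)$; compare \cite[Section 3]{DaWu12} and \cite[Theorem 1.1]{FrSoWi26}.

\begin{lemma}\label{L-pit}
Assume $\mathrm H(\theta)$. For every number field $F$ and every $x\ge2$,
\[
\pi_F(x)=\li(x)+O\left(x^\theta(\log|d_F|+n_F\log x)\right),
\]
where the implied constant depends only on $\theta$.
\end{lemma}

\begin{proof}
Put $\mathcal L:=\log|d_F|+n_F\log x$. The explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{LaOd77}, for the trivial extension of $F$ and truncated at height $x$, reads
\[
\sum_{\Nr\mathfrak q^m\le x}\log\Nr\mathfrak q
=x-\sum_{|\operatorname{Im}\rho|<x}\frac{x^\rho}\rho+\sum_{|\rho|<1/2}\frac1\rho+O(\mathcal L\log x).
\]
Here $\mathfrak q$ runs over the primes of $F$ and $\rho$ over the non-trivial zeros of $\zeta_F$. By \cite[Lemma 5.4]{LaOd77}, for each $|T|\le x$ there are $O(\mathcal L)$ zeros with $|\operatorname{Im}\rho-T|\le1$. By $\mathrm H(\theta)$ and the functional equation, $1-\theta\le\operatorname{Re}\rho\le\theta$. The right hand side is therefore $x+O(x^\theta\mathcal L\log x)$. The terms with $m\ge2$ contribute $O(n_Fx^{1/2}\log x)$, and partial summation gives the claim.
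\end{proof}

\begin{lemma}\label{L-cheb}
Assume $\mathrm H(\theta)$. Let $L/K$ be a finite Galois extension with group $G$, and let $R\ge1$ be an integer divisible by every rational prime that ramifies in $L$. For $f\in\Perm(G)$ and $x\ge2$,
\[
\sum_{\Nr\fp\le x,\ \fp\nmid R}f(\Frob_\fp)=\langle f\rangle\li(x)+O\left(\|f\|\,x^\theta\log(R|G|x)\right),
\]
where the implied constant depends only on $K$ and $\theta$.
\end{lemma}

\begin{proof}
By linearity and decomposition into orbits, it is enough to prove the formula for $f=\nu_X$ with $X=G/H$, and with $|X|$ in place of $\|f\|$. In this case $\langle f\rangle=1$. Let $F:=L^H$, so that $n_F=n_K|X|$.

For $\fp\nmid R$, the integer $\nu_X(\Frob_\fp)$ is the number of primes of $F$ above $\fp$ of relative degree one, and these primes have norm $\Nr\fp$. Any other prime of $F$ of norm at most $x$ lies above a rational prime which divides $R$ or is at most $x^{1/2}$. So the sum equals
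\[
\pi_F(x)+O\left(n_F(x^{1/2}+\log R)\right).
\]
By the transitivity of discriminants and \cite[Proposition 5]{Se81},
\[
\frac{\log|d_F|}{n_F}\le\frac{\log|d_L|}{n_L}\le\frac{\log|d_K|}{n_K}+\log R+\log|G|.
\]
Now apply Lemma \ref{L-pit}.
\end{proof}

\section{Reductions with order divisible by a given integer}\label{S-level}

In this section we prove Theorem \ref{T-level}.

\subsection{Preliminaries}

For $m\ge1$, let $f_m$ be the function on $\GL_2(\Z/m\Z)$ which equals $1$ at $\sigma$ if $\det(1-\sigma)=0$, and equals $0$ otherwise.

\begin{lemma}\label{L-local}
For every prime $\ell$, the following statements hold.
\begin{enumerate}
\item[(i)] We have $f_\ell\in\Perm(\GL_2(\F_\ell))$, $\|f_\ell\|\le2\ell+1$, and $\langle f_\ell\rangle=g(\ell)$.
\item[(ii)] We have $f_{\ell^2}\le\ell^{-2}\nu_W$, where $W:=(\Z/\ell^2\Z)^2$. Moreover, $\langle\nu_W\rangle=3$.
\end{enumerate}
\end{lemma}

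\begin{proof}
Let $V$ be the set of non-zero vectors of $\F_\ell^2$ and let $B$ be the set of its ordered bases. We claim that
\begin{equation}\label{identity}
f_\ell=\frac1{\ell-1}\,\nu_V-\frac\ell{|B|}\,\nu_B.
\end{equation}
Indeed, according as $\ker(1-\sigma)$ has dimension $0$, $1$, or $2$, the value of the right hand side at $\sigma$ is $0$, $1$, or $(\ell+1)-\ell=1$. Since $|V|=\ell^2-1$, we deduce that $\|f_\ell\|\le(\ell+1)+\ell$. The actions on $V$ and $B$ are transitive and $|B|=\ell(\ell-1)(\ell^2-1)$, so
\[
\langle f_\ell\rangle=\frac1{\ell-1}-\frac1{(\ell-1)(\ell^2-1)}=g(\ell).
\]
This proves (i).

For (ii), let $\operatorname{diag}(\ell^a,\ell^b)$, with $0\le a,b\le2$, be the Smith normal form of $1-\sigma$ over $\Z/\ell^2\Z$. Then $\nu_W(\sigma)=\ell^{a+b}$, and $\det(1-\sigma)=0$ forces $a+b\ge2$. The orbits on $W$ are the sets of vectors of order $1$, $\ell$, and $\ell^2$.
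\end{proof}

\subsection{Proof of part (i) of Theorem \ref{T-level}}

Let $f_*$ be the indicator function of the set of $\sigma\in G(tM)$ such that $\det(1-\sigma)$ generates the ideal $t\Z/tM\Z$. Thus $\langle f_*\rangle=\delta$. The identity $1-\sigma^j=(1-\sigma)(1+\sigma+\dots+\sigma^{j-1})$ shows that $\det(1-\sigma)$ divides $\det(1-\sigma^j)$ for all $j\ge1$. Hence, if $\sigma$ and $\tau$ generate the same subgroup, then $\det(1-\sigma)$ and $\det(1-\tau)$ generate the same ideal. By Lemma \ref{L-artin}, $f_*\in\Perm(G(tM))$. Note that $\|f_*\|$ does not depend on $d$ or $x$.

By \eqref{product}, the Galois group of $L:=K(E[tMd])$ over $K$ is $G:=G(tM)\times\prod_{\ell\mid d}\GL_2(\F_\ell)$. On this group, consider $f:=f_*\prod_{\ell\mid d}f_\ell$. By \eqref{submult} and part (i) of Lemma \ref{L-local},
\[
\langle f\rangle=\delta\,g(d),
\qquad
\|f\|\le\|f_*\|\prod_{\ell\mid d}(2\ell+1)\ll3^{\omega(d)}d.
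\]
Let $\fp\nmid Md$ have norm at most $x$. By \eqref{basic}, $f(\Frob_\fp)$ equals $1$ if $\fp\in\mathcal S(x)$ and $d\mid n_\fp$, and equals $0$ otherwise. Every rational prime ramified in $L$ divides $Md$, and $|G|\le(tMd)^4$. Since $O(\log(2d))$ primes $\fp$ divide $d$, Lemma \ref{L-cheb} with $R=Md$ gives the claim.

\subsection{Proof of part (ii) of Theorem \ref{T-level}}

Apply Lemma \ref{L-cheb} to $L=K(E[\ell^2])$, $G=\GL_2(\Z/\ell^2\Z)$, $R=M\ell$, and $f=\ell^{-2}\nu_W$. Here $f\ge0$, $\langle f\rangle=3\ell^{-2}$, and $\|f\|\le\ell^2$. By \eqref{basic} and part (ii) of Lemma \ref{L-local}, $f(\Frob_\fp)\ge1$ whenever $\fp\nmid M\ell$ and $\ell^2\mid n_\fp$. At most $n_K$ primes $\fp$ divide $\ell$, so the claim follows.

\section{Reductions with almost prime order}\label{S-koblitz}

In this section we prove Theorem \ref{T-koblitz}.

\subsection{Preliminaries}

We first show that the repeated prime factors of $n_\fp/t$ rarely account for more than half of its size.

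\begin{lemma}\label{L-radical}
Let $0<\varepsilon<1$. The number of $\fp\in\mathcal S(x)$ for which $n:=n_\fp/t$ satisfies $n/\rad(n)>x^{(1+\varepsilon)/2}$ is $O(x^{1-\varepsilon/4})$.
\end{lemma}

\begin{proof}
By \eqref{basic}, any such $n$ satisfies $n\le4x$, and hence $\rad(n)\le4x^{(1-\varepsilon)/2}$. The number of integers with these two properties is at most
\[
\sum_{n\ge1}\left(\frac{4x}n\right)^{\varepsilon/4}\frac{4x^{(1-\varepsilon)/2}}{\rad(n)}
\ll x^{\frac12-\frac\varepsilon4}\prod_\ell\left(1+\frac1{\ell(\ell^{\varepsilon/4}-1)}\right)
\ll x^{\frac12-\frac\varepsilon4}.
\]
By \eqref{basic} again, a given value of $n_\fp$ leaves $O(x^{1/2})$ possibilities for $\Nr\fp$, and at most $n_K$ primes have a given norm.
\end{proof}

The next lemma provides our sieve weights. For $\Lambda>0$, define a function on $(0,\infty)$ by
\[
h_\Lambda(u):=(1-u)_++
\begin{cases}
\dfrac\Lambda2\left(\dfrac1u-\dfrac76\right)&\text{if }\frac23\le u\le\frac67,\\[2mm]
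0&\text{otherwise.}
\end{cases}
\]
It is bounded and non-negative, and it vanishes for $u\ge1$.

\begin{lemma}\label{L-weights}
Let $\Lambda>0$ and $D>1$, and put $u_\ell:=\log\ell/\log D$.
\begin{enumerate}
\item[(i)] Let $n\ge1$ satisfy $n\le D^\Lambda$ and $n/\rad(n)\le D^{\Lambda/2}$, and assume that $\ell^2\nmid n$ for all $\ell<D^{2/3}$. Then
\[
\Omega(n)\le\frac{13}{12}\Lambda+\sum_{\ell\mid n}h_\Lambda(u_\ell).
\]
\item[(ii)] We have
\[
I(\Lambda):=\int_{1/4}^1\frac{h_\Lambda(u)}{u(1-u)}\,du=\log4+\frac{2-\log3}{12}\,\Lambda.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $n=\prod_{\ell\mid n}\ell^{v_\ell}$ and put $e_\ell:=(v_\ell-1)u_\ell\ge0$. The hypotheses say that
\[
\sum_{\ell\mid n}(u_\ell+e_\ell)\le\Lambda,
\qquad
\sum_{\ell\mid n}e_\ell\le\frac\Lambda2,
\qquad
e_\ell=0\ \text{ if }u_\ell<\frac23.
\]
In particular, each $e_\ell$ is at most $\Lambda/2$. Since $\frac1u-\frac76<0$ for $u>\frac67$, we obtain, for every $\ell\mid n$,
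\[
v_\ell=1+\frac{e_\ell}{u_\ell}
=u_\ell+\frac76e_\ell+(1-u_\ell)+e_\ell\left(\frac1{u_\ell}-\frac76\right)
\le(u_\ell+e_\ell)+\frac{e_\ell}6+h_\Lambda(u_\ell).
\]
Summing over $\ell\mid n$ proves (i).

In (ii), the term $1-u$ contributes $\log4$. For the other term, note that
\[
\int_{2/3}^{6/7}\left(\frac1u-\frac76\right)\frac{du}{u(1-u)}
=\int_{2/3}^{6/7}\left(\frac1{u^2}-\frac1{6u(1-u)}\right)du
=\frac13-\frac{\log3}6.\qedhere
\]
\end{proof}

Finally, we recall the linear sieve. Put
\[
P(z):=\prod_{\ell<z,\ \ell\nmid M}\ell,
\qquad
V(z):=\prod_{\ell\mid P(z)}(1-g(\ell)).
\]
For $\ell\nmid M$ we have $0<g(\ell)<1$ and $g(\ell)=\ell^{-1}+O(\ell^{-2})$. So $g$ is a sieve density of dimension one, and Mertens' theorem gives
\begin{equation}\label{mertens}
\delta\,V(z)=(1+o(1))\frac{e^{-\gamma}C_{E,t}}{\log z}\qquad(z\to\infty).
\end{equation}
Let $\mathcal B$ be a finite sequence of integers and let $Y\ge0$. For $d\mid P(z)$, write the number of terms of $\mathcal B$ divisible by $d$ as $g(d)Y+R(\mathcal B,d)$. Let $S(\mathcal B,z)$ be the number of terms coprime to $P(z)$. By \cite[Theorem 11.13 and Section 12.1]{FrIw10}, for $y=z^s$ we have
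\begin{align}
S(\mathcal B,z)&\le YV(z)\left(\frac{2e^\gamma}s+o(1)\right)+\sum_{d\mid P(z),\ d\le y}|R(\mathcal B,d)|&&(1\le s\le3),\label{upper}\\
S(\mathcal B,z)&\ge YV(z)\left(\frac{2e^\gamma\log(s-1)}s+o(1)\right)-\sum_{d\mid P(z),\ d\le y}|R(\mathcal B,d)|&&(2\le s\le4).\label{lower}
\end{align}
The terms $o(1)$ tend to $0$ as $z\to\infty$, uniformly in $s$, $\mathcal B$, and $Y$.

\subsection{Proof of part (i) of Theorem \ref{T-koblitz}}

Put $r:=r(\theta)$, $\Lambda_0:=\frac2{1-\theta}$, and $c(\Lambda):=r+1-\frac{13}{12}\Lambda$. By part (ii) of Lemma \ref{L-weights}, the inequality
\begin{equation}\label{margin}
c(\Lambda)\log3>I(\Lambda)
\end{equation}
is equivalent to $r+1>\left(1+\frac1{6\log3}\right)\Lambda+\frac{\log4}{\log3}$. By the definition of $r(\theta)$, it holds at $\Lambda=\Lambda_0$. Fix $0<\varepsilon\le\frac13$ so small that it also holds at
\[
\Lambda:=\frac{1+\varepsilon}{1-\varepsilon}\,\Lambda_0.
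\]
Write $c:=c(\Lambda)$, which is positive by \eqref{margin}, and $h:=h_\Lambda$. For large $x$, set
\[
D:=x^{(1-\theta)(1-\varepsilon)/2},\qquad z:=D^{1/4},\qquad\eta:=\frac{(1-\theta)\varepsilon}4.
\]
Then $D^\Lambda=x^{1+\varepsilon}$, $D^2x^\theta=x^{1-4\eta}$, $x^\eta\le z$, and $z>M$.

Let $\mathcal A$ be the sequence $(n_\fp/t)_{\fp\in\mathcal S(x)}$, all of whose terms are coprime to $M$. Let $\mathcal A_d$ be the subsequence of terms divisible by $d$. For squarefree $d$ coprime to $M$, put $R_d:=\#\mathcal A_d-\delta g(d)\li(x)$. Such a $d$ is coprime to $t$, so part (i) of Theorem \ref{T-level} gives
\begin{equation}\label{remainder}
\sum_{\substack{d\le Dx^\eta\\ d\text{ squarefree},\ \gcd(d,M)=1}}|R_d|\ll D^2x^{2\eta+\theta}(\log x)^3=x^{1-2\eta}(\log x)^3.
\end{equation}
We estimate the weighted sum
\[
\mathcal W:=\sum_{\substack{n\in\mathcal A\\ \gcd(n,P(z))=1}}\Big(1-\frac1c\sum_{\ell\mid n}h(u_\ell)\Big)
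=S(\mathcal A,z)-\frac1c\sum_{z\le\ell<D}h(u_\ell)\,S(\mathcal A_\ell,z).
\]

First, we apply \eqref{lower} with $Y=\delta\li(x)$, $y=D$, and $s=4$. By \eqref{mertens} and \eqref{remainder},
\[
S(\mathcal A,z)\ge(\log3+o(1))\frac{2C_{E,t}\li(x)}{\log D}.
\]

Next, let $z\le\ell<D$, and put $y_\ell:=\max(D/\ell,x^\eta)$ and $z_\ell:=\min(z,y_\ell)$. Since $x^\eta\le y_\ell\le z^3$, we have $z_\ell\ge x^\eta$ and $1\le\log y_\ell/\log z_\ell\le3$. We apply \eqref{upper} to $\mathcal A_\ell$ with $Y=\delta g(\ell)\li(x)$. By \eqref{mertens} and the inequality $\log y_\ell\ge(1-u_\ell)\log D$, we have, uniformly in $\ell$,
\[
S(\mathcal A_\ell,z)\le S(\mathcal A_\ell,z_\ell)
\le(1+o(1))\frac{g(\ell)}{1-u_\ell}\cdot\frac{2C_{E,t}\li(x)}{\log D}+\sum_{d\mid P(z_\ell),\ d\le y_\ell}|R_{\ell d}|.
\]
The integers $\ell d$ which occur here are at most $Dx^\eta$. They are distinct as $(\ell,d)$ varies, because $\ell$ is the largest prime factor of $\ell d$. As $h$ is bounded, \eqref{remainder} shows that their total contribution to $\mathcal W$ is $o(x/(\log x)^2)$. The function $h(u)/(1-u)$ is bounded and piecewise continuous on $[\frac14,1)$, so Mertens' theorem gives
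\[
\sum_{z\le\ell<D}g(\ell)\frac{h(u_\ell)}{1-u_\ell}=I(\Lambda)+o(1).
\]
Altogether,
\begin{equation}\label{W}
\mathcal W\ge\left(\log3-\frac{I(\Lambda)}{c(\Lambda)}+o(1)\right)\frac{2\Lambda_0}{1-\varepsilon}\,C_{E,t}\frac x{(\log x)^2}.
\end{equation}

Each summand of $\mathcal W$ is at most $1$. Hence there are at least $\mathcal W$ primes $\fp\in\mathcal S(x)$ for which $n=n_\fp/t$ has no prime factor below $z$ and satisfies $\sum_{\ell\mid n}h(u_\ell)<c$. We discard two sets of these primes. The first consists of those with $\ell^2\mid n$ for some $z\le\ell<D^{2/3}$. By part (ii) of Theorem \ref{T-level}, its size is
\[
\ll\sum_{z\le\ell<D^{2/3}}\left(\frac x{\ell^2}+\ell^2x^\theta\log x\right)\ll\frac xz+D^2x^\theta\log x\ll x^{1-\eta}.
\]
The second consists of those with $n/\rad(n)>D^{\Lambda/2}=x^{(1+\varepsilon)/2}$. By Lemma \ref{L-radical}, its size is $O(x^{1-\varepsilon/4})$.

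For the remaining primes we have $n\le4x\le D^\Lambda$, so part (i) of Lemma \ref{L-weights} applies. It gives $\Omega(n)<\frac{13}{12}\Lambda+c=r+1$. Therefore
\[
\mathcal P^{\,r}_{E,t}(x)\ge\mathcal W+o\left(\frac x{(\log x)^2}\right).
\]
We insert \eqref{W} and let $\varepsilon\to0$, which yields
\begin{equation}\label{final}
\liminf_{x\to\infty}\frac{\mathcal P^{\,r}_{E,t}(x)}{C_{E,t}\,x/(\log x)^2}\ge2\Lambda_0\left(\log3-\frac{I(\Lambda_0)}{c(\Lambda_0)}\right).
\end{equation}
The right hand side depends only on $\theta$ and is positive by \eqref{margin}. This proves part (i).

\subsection{Proof of parts (ii) and (iii) of Theorem \ref{T-koblitz}}

For $\theta=\frac12$, we have
\[
r(\theta)=\lfloor5.868\ldots\rfloor=5,\qquad\Lambda_0=4,\qquad c(\Lambda_0)=\tfrac53,\qquad I(\Lambda_0)=1.6867\ldots,
\]
and the right hand side of \eqref{final} is $0.692\ldots$. For $\theta=\frac78$, we have
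\[
r(\theta)=\lfloor19.689\ldots\rfloor=19,\qquad\Lambda_0=16,\qquad c(\Lambda_0)=\tfrac83,\qquad I(\Lambda_0)=2.5881\ldots,
\]
and the right hand side of \eqref{final} is $4.09\ldots$.

\section{Reductions generated by global points}\label{S-generators}

In this section we prove Theorem \ref{T-generators}. We follow the outline of Gupta and Murty \cite{GuMu86}. The improvement comes from Lemma \ref{L-index}.

We first recall the criterion of Lang and Trotter \cite{LaTr77}. For a prime $\ell$, put
\[
\Gamma^{(\ell)}:=\{Q\in E(\overline K):\ell Q\in\Gamma\}.
\]
This group contains $E[\ell]$, and it generates a finite Galois extension of $K$ which is unramified outside $M\ell$. Let $\fp\nmid M\ell$, and let $\sigma$ be the Frobenius element of a prime above $\fp$ in this extension. Reduction at that prime identifies $E[\ell]$ with the $\ell$-torsion of the reduced curve. The Kummer map
\[
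E(\F_\fp)/\ell E(\F_\fp)\longrightarrow E[\ell]/(\sigma-1)E[\ell]
\]
is injective. It is bijective because both groups have order $\#E(\F_\fp)[\ell]$. For $Q\in\Gamma^{(\ell)}$, it sends the reduction of $\ell Q$ to the class of $\sigma Q-Q$. Since $\ell\nmid i_\fp$ exactly when $\Gamma$ maps onto $E(\F_\fp)/\ell E(\F_\fp)$, we deduce that
\begin{equation}\label{criterion}
\ell\mid i_\fp\iff(\sigma-1)\Gamma^{(\ell)}\text{ is a proper subgroup of }E[\ell].
\end{equation}
In particular, the densities $\delta_\Gamma(y)$ exist, by the Chebotarev density theorem.

\begin{lemma}\label{L-index}
Assume $\mathrm H(\theta)$, and let $\Gamma$ have positive rank. For every sufficiently large prime $\ell$ and every $x\ge2$,
\[
\#\{\fp:\Nr\fp\le x,\ \fp\nmid M,\ \ell\mid i_\fp\}\le\frac{\li(x)}{\ell(\ell-1)}+O\left(\ell\,x^\theta\log(\ell x)\right).
\]
\end{lemma}

\begin{proof}
Fix $P\in\Gamma$ of infinite order. By the Mordell--Weil theorem, we may assume that $\ell\nmid M$ and $P\notin\ell E(K)$. The set $A:=\{Q\in E(\overline K):\ell Q=P\}$ is an affine plane over $\F_\ell$ with translation group $E[\ell]$. The group $G:=\Gal(K(A)/K)$ acts faithfully on $A$ by affine maps, and their linear parts fill $G(\ell)=\GL_2(\F_\ell)$.

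We check that $G$ is the full affine group, a fact which goes back to Bashmakov \cite{Ba72}. The translations in $G$ form a subgroup of $E[\ell]$ stable under $\GL_2(\F_\ell)$, so this subgroup is $0$ or $E[\ell]$. If it were $0$, the element of $G$ with linear part $-1$ would be central. As $\ell$ is odd, that element has a unique fixed point in $A$, which would then be fixed by $G$. This contradicts $P\notin\ell E(K)$.

Let $X$ be the set of non-constant affine functions $A\to\F_\ell$. It has $\ell^3-\ell$ elements, and $G$ permutes them transitively. So the non-negative function $f:=\nu_X/(\ell(\ell-1))$ satisfies
\[
\langle f\rangle=\frac1{\ell(\ell-1)},\qquad\|f\|\le\ell+1.
\]
Suppose that $\fp\nmid M\ell$ and $\ell\mid i_\fp$. By \eqref{criterion}, there is a non-zero linear form $\lambda$ on $E[\ell]$ such that $\lambda(\sigma Q-Q)=0$ for all $Q\in A$. Then $\sigma$ fixes each of the $\ell(\ell-1)$ affine functions whose linear part is a non-zero multiple of $\lambda$. Thus $f(\Frob_\fp)\ge1$. Since $|G|\le\ell^6$ and at most $n_K$ primes $\fp$ divide $\ell$, Lemma \ref{L-cheb} with $R=M\ell$ completes the proof.
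\end{proof}

The next lemma is due to Gupta and Murty \cite{GuMu86} when $K=\Q$, and their proof works over $K$.

\begin{lemma}\label{L-small}
If $\Gamma$ has rank $k\ge1$, then, for $Y\ge1$,
\[
\#\{\fp:\fp\nmid M,\ \#\Gamma_\fp\le Y\}\ll Y^{1+2/k}.
\]
\end{lemma}

\begin{proof}
Fix an integral Weierstrass equation for $E$ and discard the finitely many primes dividing its discriminant. Let $P_1,\dots,P_k\in\Gamma$ be independent and put $N:=\lfloor Y^{1/k}\rfloor$. Suppose that $\#\Gamma_\fp\le Y$. Since $(N+1)^k>Y$, some non-zero point $Q=\sum m_jP_j$ with all $|m_j|\le N$ reduces to zero modulo $\fp$. The abscissa of $Q$ then has negative valuation at $\fp$. Its logarithmic height is $O(N^2)$, so each $Q$ accounts for $O(N^2)$ primes. There are $O(N^k)$ such points $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-generators}]
Under the hypothesis of part (i), we may choose $\alpha$ with
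\[
\frac2{k+2}<\alpha<\frac{1-\theta}2.
\]
Fix a large $y$. The number of $\fp\nmid M$ with $\Nr\fp\le x$ for which $i_\fp$ has no prime factor $\ell\le y$ is $(\delta_\Gamma(y)+o(1))\li(x)$. For such a prime, either $i_\fp=1$ or $i_\fp$ has a prime factor $\ell>y$.

By Lemma \ref{L-index}, the number of $\fp$ for which $i_\fp$ has a prime factor $\ell\in(y,x^\alpha]$ is
\[
\ll\frac{\li(x)}y+x^{2\alpha+\theta}\log x.
\]
If $i_\fp$ has a prime factor $\ell>x^\alpha$, then $\#\Gamma_\fp\le4x^{1-\alpha}$. By Lemma \ref{L-small}, this happens for $O(x^{(1-\alpha)(1+2/k)})$ primes. By the choice of $\alpha$, both $2\alpha+\theta$ and $(1-\alpha)(1+2/k)$ are less than $1$. Hence
\[
\limsup_{x\to\infty}\left|\frac{\#\{\fp:\Nr\fp\le x,\ \fp\nmid M,\ i_\fp=1\}}{\li(x)}-\delta_\Gamma(y)\right|\ll\frac1y.
\]
Letting $y\to\infty$ proves part (i). Parts (ii) and (iii) follow, because $\frac4{1-\theta}-2$ equals $6$ for $\theta=\frac12$ and equals $29.97\ldots$ for $\theta=0.8749$.
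\end{proof}

\end{document}
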